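# Sharp entropy and Moser–Trudinger inequalities on compact Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nezza, Guedj and Lu proved that a potential whose Monge–Ampère measure has finite entropy lies in $\mathcal E^{n/(n-1)}$, by means of a Moser–Trudinger inequality with an unspecified constant. We prove the sharp forms of both results on every compact Kähler manifold. Finite entropy implies integrability in the smaller Lorentz space $L^{n/(n-1),1}$, and this conclusion is optimal. The best constant in the entropy inequality is $2n$. We also find the best constant in the Moser–Trudinger inequality for every $p>0$, and in Aubin's inequality. These inequalities hold at the critical constants themselves.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$ with $\int_X\omega^n=1$. As in [DGL], $dd^c=\frac i\pi\partial\bar\partial$, so that $(dd^c\log|z|)^n=\delta_0$. Write $|A|=\int_A\omega^n$ and $\omega_\varphi=\omega+dd^c\varphi$. Let $\mathcal E$ be the class of $\omega$-psh functions of full Monge–Ampère mass. Call $\varphi\in\mathcal E$ *normalized* if $-1\le\sup_X\varphi\le0$. For such $\varphi$ put
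$$\mu=\omega_\varphi^n,\qquad M(t)=\mu(\varphi<-t),\qquad E_p(\varphi)=\int_X|\varphi|^p\,d\mu .$$
The class $\mathcal E^p$ is defined by $E_p<\infty$. If $\mu=f\omega^n$, put $\operatorname{Ent}(\mu)=\int f\log f\,\omega^n$. Constants may depend on $(X,\omega)$ and on fixed exponents, but never on $\varphi$.

### Previous results

The main theorems of Di Nezza–Guedj–Lu [DGL] are the following.

* **Theorem A.** If $n\ge2$ and $\operatorname{Ent}(\mu)<\infty$, then $\varphi\in\mathcal E^{n/(n-1)}$. The exponent cannot be increased.
* **Theorem B.** For each $p>0$ there are $c,C>0$ such that $\int_X\exp(cE_p(\varphi)^{-1/n}|\varphi|^{1+p/n})\,\omega^n\le C$ for all $\varphi\in\mathcal E^p$ with $\sup\varphi=-1$.

For $p=1$, Theorem B gives the inequality $\log\int e^{-k\varphi}\omega^n\le Ak^{n+1}E_1(\varphi)+C$. This was conjectured by Aubin [Au] and first proved for integral classes by Berman–Berndtsson [BB].

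Both theorems have been extended to big classes and prescribed singularities [DL, DTT], and to other fully nonlinear equations [GPT, GP]. For $f\in L(\log L)^\kappa$ with $0<\kappa<n$, one knows that $\varphi\in\mathcal E^{n\kappa/(n-\kappa)}$ (Guo–Phong [GP], and Dang–Zhang–Zhou [DZZ] in big classes). These results keep the Lebesgue exponents and do not give best constants.

Sharp constants are known on Riemann surfaces [Mo, Fo] and, for $p=1$, on domains of $\mathbb C^n$. On domains, almost sharp estimates were proved in [ACKPZ, BB]. Recently Deng–Wang–Wang–Zhou [DWWZ] proved the critical exponential inequality for $p=1$ and the sharp volume–capacity inequality. The sharp logarithmic inequality on the ball is due to them and to Chen–Ma [CM].

### New results

For $n\ge 2$ define
$$L(\varphi)=\int_0^\infty M(t)^{1-1/n}\,dt .$$
This is the norm of $\varphi$ in the Lorentz space $L^{n/(n-1),1}(\mu)$. Minkowski's inequality gives $E_{n/(n-1)}(\varphi)^{(n-1)/n}\le L(\varphi)$. Finiteness of $L$ is strictly stronger than finiteness of $E_{n/(n-1)}$, as the tail $M(t)=(t\log t)^{-n/(n-1)}$ shows.

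**Theorem 1 (sharp form of Theorem A).** *Let $n\ge2$.*

(a) *For every $r>0$ and every normalized $\varphi$ of finite entropy,*
$$L(\varphi)\le C\,(1+\operatorname{Ent}(\mu))\qquad\text{and}\qquad 2n\,L(\varphi)\le\operatorname{Ent}(\mu)+C_r\big(1+E_r(\varphi)^{1/r}\big).$$

(b) *If $r<\frac n{n-1}$, the constant $2n$ cannot be increased, whatever $C_r$ is. This remains true if $L$ is replaced by $E_{n/(n-1)}^{(n-1)/n}$.*

(c) *If $m:[0,\infty)\to(0,1]$ is nonincreasing and $\int_0^\infty m^{1-1/n}dt<\infty$, then some normalized potential of finite entropy satisfies $M(t)\ge m(t)$ for all large $t$.*

(d) *If $0<\kappa<n$, $\varphi$ is normalized and $\mu=f\omega^n$, then*
$$\int_0^\infty t^{\kappa-1}M(t)^{1-\kappa/n}dt\le C\Big(1+\int_Xf\log^\kappa(1+f)\,\omega^n\Big).$$

Part (c) says that (a) is the best possible statement about the decay of $M$. Part (d) replaces $L^{n\kappa/(n-\kappa)}(\mu)$ by the smaller Lorentz space $L^{n\kappa/(n-\kappa),\,\kappa}(\mu)$.

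Next put
$$\gamma_{n,p}=\begin{cases}2n,&0<p\le1,\\[2pt] 2n\,p^{1/n}\Big(\dfrac{n+1}{n+p}\Big)^{1+1/n},&p\ge1.\end{cases}$$

**Theorem 2 (sharp form of Theorem B).** *Let $n\ge1$.*

(a) *For $0<r\le p$ there are $K,C>0$ such that every normalized $\varphi\in\mathcal E^p$, $\varphi\not\equiv0$, satisfies*
$$\int_X\exp\left(\frac{\gamma_{n,p}\,|\varphi|^{1+p/n}}{\big(E_p(\varphi)+KE_r(\varphi)^{p/r}\big)^{1/n}}\right)\omega^n\le C .$$
*If $r<p$, the constant $\gamma_{n,p}$ cannot be increased, whatever $K$ and $C$ are.*

(b) *There are $k_0,C>0$ such that for all $k\ge k_0$ and all normalized $\varphi\in\mathcal E^1$,*
$$\log\int_Xe^{-k\varphi}\omega^n\le\frac{k^{n+1}}{2^n(n+1)^{n+1}}\,E_1(\varphi)+C .$$
*For each $k\ge k_0$ the coefficient of $E_1$ is optimal.*

The case $r=p$ of (a) recovers Theorem B. The lower-order term cannot be omitted in general (§8.4).

Both theorems follow from one estimate, which plays the role of Talenti's comparison theorem [Ta]. We use the convention $0^{-1/n}=+\infty$.

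**Theorem 3.** *There are $\varepsilon\in(0,1)$ and $\Gamma,C\ge1$ with the following property. For normalized $\varphi\in\mathcal E$, let $s_\varphi=\inf\{t\ge0:M(t)\le\varepsilon\}$. Put $\widetilde M=\Gamma$ on $[0,s_\varphi)$ and $\widetilde M=M$ on $[s_\varphi,\infty)$. Then*
$$|\{\varphi<-s\}|\le C\exp\Big(-2n\int_0^s\widetilde M(t)^{-1/n}dt\Big)\qquad\text{for all }s\ge0 .$$

The proof has two main new steps. The first (§3) transfers the sharp volume–capacity inequality from the ball to $X$ with no loss in the exponent. It shows that a fixed proportion of any nearly extremal set lies in one exponentially small ball. The second (§4) bounds the energy of the envelope of an increasing function of $\varphi$, with the exact leading coefficient.

Envelopes of functions of $\varphi$ were used in [DGL], and differentiating the energy of an envelope goes back to [BBo]. On domains and for $p=1$, [DWWZ] also pass from a volume–capacity inequality to a one-dimensional problem.

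## 2. Preliminaries

We use standard pluripotential theory as presented in [GZ]. "Quasi-everywhere" (q.e.) means outside a pluripolar set, and $\operatorname{vol}$ is Lebesgue measure.

Let $\theta$ be a smooth closed semipositive $(1,1)$-form with $\int\theta^n>0$. For bounded $\theta$-psh $u$ put
$$F_\theta(u)=-\frac1{n+1}\sum_{j=0}^n\int u\,\theta_u^j\wedge\theta^{n-j}.$$
Bounded $\theta$-psh functions satisfy the comparison principle $\theta_u^n(v<u)\le\theta_v^n(v<u)$, and
$$\int(u-v)\,\theta_u^n\le F_\theta(v)-F_\theta(u)\le\int(u-v)\,\theta_v^n. \tag{2.1}$$
In particular $F_\theta$ is nonincreasing. We also use three published results.

**(H)** [Hö, 4.4.5]. If $u<1$ is psh in the unit ball and $u(0)=0$, then $\int_{|z|<1/2}e^{-u}\,d\!\operatorname{vol}\le C_n$.

**(P)** [Be, To]. Let $\theta$ be Kähler and $f$ smooth, and let $Pf$ be the largest $\theta$-psh function below $f$. Then $\theta+dd^cf\ge0$ on $\{Pf=f\}$, and $\theta_{Pf}^n=\mathbf 1_{\{Pf=f\}}(\theta+dd^cf)^n$.

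**(DT)** [DT]; see also [BBGZ]. On $\mathbb P^n$ with $\omega_{FS}=\frac12dd^c\log(1+|z|^2)$, every bounded $\omega_{FS}$-psh function $u$ satisfies $\log\int e^{-2(n+1)u}\omega_{FS}^n\le2(n+1)F_{\omega_{FS}}(u)$.

For $K$ compact and $r\ge0$, consider the extremal function
$$v_r=\big(\sup\{v\in \mathrm{PSH}(\theta):v\le0,\ v\le-r\text{ on }K\}\big)^* .$$
It satisfies $-r\le v_r\le0$ and $v_r=-r$ q.e. on $K$, and $\theta_{v_r}^n$ vanishes on $\{v_r<0\}\setminus K$. Put $m_K(r)=\theta_{v_r}^n(K)$. For $r<r'$ we have $v_{r'}\le v_r\le0$, so (2.1) gives
$$(r'-r)\,m_K(r)\le F_\theta(v_{r'})-F_\theta(v_r)\le(r'-r)\,m_K(r').$$
Hence
$$F_\theta(v_t)=\int_0^tm_K(r)\,dr. \tag{2.2}$$

For a compact subset $K$ of a ball $B$, let $\operatorname{Cap}(K,B)$ be the supremum of $\int_K(dd^cu)^n$ over psh functions $u:B\to[-1,0]$. The next lemma is due to [DWWZ]. We include a short proof from (DT).

**Lemma 2.1.** *If $B$ has radius $1$, then $\operatorname{vol}(K)\le C_n\exp(-2n\operatorname{Cap}(K,B)^{-1/n})$.*

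*Proof.* We may assume that $B$ is centered at $0$ and that $c=\operatorname{Cap}(K,B)>0$. Choose a smooth convex nondecreasing $\chi$, constant on $(-\infty,1]$, with $\chi(t)=t$ for large $t$. The form $\theta=dd^c\chi(\frac12\log(1+|z|^2))$ extends to a smooth semipositive form on $\mathbb P^n$. It is cohomologous to $\omega_{FS}$ and vanishes on $B$. By the cocycle property of the energy, (DT) gives
$$\log\int e^{-2(n+1)v}\omega_{FS}^n\le2(n+1)F_\theta(v)+C_n$$
for bounded $\theta$-psh $v$.

The function $v_r/r$ is psh on $B$ with values in $[-1,0]$, so $m_K(r)\le cr^n$. Taking $v=v_t$ and using (2.2), we get
$$\operatorname{vol}(K)\,e^{2(n+1)t}\le C_n\exp(2ct^{n+1}).$$
Now take $t=c^{-1/n}$. ∎

## 3. A sharp volume–mass inequality on $X$

**Proposition 3.1.** *There are $a_0\in(0,1)$ and $C_1>1$ with the following property. Let $r\ge1$ and $0<a\le a_0$. Let $v$ be $\omega$-psh with $-r\le v\le0$ and $v=-r$ q.e. on a compact set $K$. If $\omega_v^n(v<0)\le a^n$, then*
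$$|K|\le C_1e^{-2nr/a}.$$

*Proof.* Put $T=r/a\ge1/a_0$. Fix finitely many charts, each defined near $\overline B(0,2)$, whose balls $B(0,1/8)$ cover $X$. It suffices to treat $K\subset\overline B(0,1/8)$ in one chart and to prove $\operatorname{vol}(K)\le Ce^{-2nT}$. We may therefore assume
$$\operatorname{vol}(K)\ge e^{-2nT}. \tag{3.1}$$

Choose $A$ with $\omega\le A\,dd^c|z|^2$ on $B(0,2)$ in all the charts. Put $\Lambda=8(2n+1)(A+1)$, fix an integer $J>(4\Lambda)^n$, and set
$$\delta=e^{-\Lambda T},\qquad R=e^{-\Lambda T/J}.$$
We take $a_0$ small in terms of the charts, $A$, $\Lambda$ and $J$. Then $T$ is large, and $\delta$ and $R$ are small.

By the comparison principle, every bounded $\omega$-psh function $w\le0$ satisfies
$$\omega_w^n(v<w)\le \omega_v^n(v<0)\le a^n. \tag{3.2}$$

Partition $\mathbb C^n$ into congruent cubes of diameter $\delta$. Those meeting $K$ lie in $B(0,1/4)$. Call a cube $Q$ *heavy* if
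$$\operatorname{vol}(K\cap Q)\ge\frac{\operatorname{vol}(K)\operatorname{vol}(Q)}{2\operatorname{vol}(B(0,1))}.$$
The heavy cubes carry at least half of the volume of $K$.

**Step 1. If $x$ is the center of a heavy cube $Q$, then $v<-r/2$ on $\overline B(x,\delta)$.**

The function $u=v+A|z-x|^2$ is psh, and $u\le A$ on $\overline B(x,1)$. Let $q\ge-r$ be its maximum on $\overline B(x,\delta)$, attained at $x'$. The maximum of $u$ on $\overline B(x,e^t)$ is convex in $t$. Since $r\ge1$, this gives
$$\max_{\overline B(x,5\delta)}u-q\le\frac{(A+r)\log5}{\Lambda T}<\sigma:=\frac{2(A+1)r}{\Lambda T}.$$
Apply (H), after rescaling, to $(u-q)/\sigma$ on $B(x',4\delta)$. Since $Q\subset B(x',2\delta)$, we obtain
$$\int_Qe^{(q-u)/\sigma}\,d\!\operatorname{vol}\le C_n\delta^{2n}.$$
Almost everywhere on $K\cap Q$ we have $u\le-r+A\delta^2$. By (3.1), this set has volume at least $c_n\delta^{2n}e^{-2nT}$. For large $T$ it follows that
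$$q\le-r+A\delta^2+(2n+1)T\sigma=-\tfrac34r+A\delta^2<-\tfrac r2 .$$
Since $v\le u$, Step 1 follows.

**Step 2. The heavy cubes are covered by fewer than $J$ balls of radius $3R$.**

Suppose that $x_1,\dots,x_J$ are centers of heavy cubes at mutual distances at least $2R$. Put
$$w_0=\sum_{i=1}^J\max(\log|z-x_i|,\log\delta).$$
Each $z$ is at distance less than $R$ from at most one $x_i$. So on $B(0,3/4)$,
$$0\ge w_0\ge\log\delta+(J-1)\log R\ge-2\Lambda T .$$

Let $0\le\zeta\le1$ be a fixed cutoff, supported in $B(0,3/4)$ and equal to $1$ near $\overline B(0,1/2)$. On $\{1/2\le|z|\le3/4\}$ the function $w_0$ is smooth, with $C^2$ norm $O(J)$. Hence, for small $a_0$, the function $w=\frac a{4\Lambda}\zeta w_0$ is $\omega$-psh on $X$. It satisfies $-r/2\le w\le0$.

By Step 1, the disjoint balls $\overline B(x_i,\delta)$ lie in $\{v<w\}$. The $i$-th summand of $w_0$ has Monge–Ampère mass $1$ on the $i$-th ball. Thus (3.2) gives $J(a/4\Lambda)^n\le a^n$, contradicting the choice of $J$.

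A maximal $2R$-separated family of centers therefore has fewer than $J$ elements. The balls of radius $3R$ around them cover the heavy cubes.

**Step 3. Gluing in the local extremal function.**

By Step 2 there is $x\in B(0,1/4)$ such that $K'=K\cap\overline B(x,3R)$ has $\operatorname{vol}(K')\ge\operatorname{vol}(K)/(2J)$. Let $h$ be the regularized relative extremal function of $K'$ in $B(x,1)$. Then $-1\le h\le0$,
$$\int_{K'}(dd^ch)^n=c:=\operatorname{Cap}(K',B(x,1)),\qquad h\ge\frac{\log|z-x|}{\log(1/(3R))}.$$

Put $b=2Ja/\Lambda$ and $r'=r-2b$. For small $a_0$ we have $r'>0$, $3R<1/e$ and $\log(1/(3R))\ge\Lambda T/(2J)$. Hence $b\log|z-x|\le r'h\le0$. Consider the bounded psh function
$$w_1=\max\big(r'h-b,\ 2b\log|z-x|\big)\le0\quad\text{on }B(x,1).$$
It equals $r'h-b$ where $|z-x|<1/e$, and it equals $2b\log|z-x|$ where $|z-x|\ge e^{-1/2}$.

Multiply $w_1$ by a fixed cutoff in $z-x$, equal to $1$ on $B(x,0.7)$ and supported in $B(x,0.9)$. Since $b$ is small, the product is an $\omega$-psh function $w\le0$ on $X$. Near $K'$ we have $w=r'h-b\ge-r+b$, so $v<w$ q.e. on $K'$.

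Now (3.2) gives $(r')^nc\le a^n$, that is,
$$c^{-1/n}\ge r'/a=T-4J/\Lambda .$$
Lemma 2.1 yields $\operatorname{vol}(K)\le2J\operatorname{vol}(K')\le Ce^{-2nT}$. ∎

From now on we fix
$$\lambda=1/a_0,\qquad\theta=\lambda\omega,\qquad F=F_\theta .$$

**Corollary 3.2.** *Let $\psi\le0$ be bounded and $\theta$-psh, and let $t\ge0$. If $\psi\le-t$ on a compact set $K$, then*
$$|K|\le C\exp\big(-2(n+1)(t-F(\psi))\big).$$

*Proof.* Assume $|K|>0$ and define $\tau>0$ by $|K|=C_1e^{-2n\tau}$. Let $v_r$ and $m_K$ be as in §2, for the form $\theta$.

Let $r\ge\lambda$ and suppose $m_K(r)<m\le1$. Apply Proposition 3.1 to $v_r/\lambda$, with depth $r/\lambda$ and $a=m^{1/n}/\lambda$. It gives $rm^{-1/n}\le\tau$. Therefore $m_K(r)\ge\min(1,(r/\tau)^n)$ for all $r\ge\lambda$.

Since $\psi\le v_t$, (2.2) gives
$$F(\psi)\ge F(v_t)\ge\int_0^t\min\big(1,(r/\tau)^n\big)\,dr-\lambda\ge t-\frac{n\tau}{n+1}-\lambda .$$
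This is the assertion. ∎

## 4. The energy of an envelope

Put
$$a_1=(n+1)\lambda,\qquad Q(a)=\frac{a^2\max(a,a_1)^{n-1}}{n+1}\quad(a\ge0).$$
Note that $Q(a)$ is exactly $a^{n+1}/(n+1)$ for $a\ge a_1$.

**Proposition 4.1.** *Let $\varphi$ be smooth and $\omega$-psh. Let $a\ge0$ be a smooth function on $\mathbb R$ with compact support in $(0,\infty)$. Put*
$$G(t)=\int_0^ta(y)\,dy,\qquad H(t)=\int_0^tQ(a(y))\,dy,\qquad f=-G(-\varphi).$$
*Then the $\theta$-psh envelope $Pf$ satisfies*
$$F(Pf)\le\int_XH(-\varphi)\,\omega_\varphi^n+\lambda^na_1\int_X|\varphi|\,\omega^n .$$

*Proof.* Fix $\eta>0$ and a smooth convex $\chi$ with $\chi(x)=0$ for $x\le-\eta$ and $\chi(x)=x$ for $x\ge\eta$. Consider the smooth truncations
$$f_\sigma=\chi(f+\sigma)-\sigma,\qquad-\eta\le\sigma\le\sigma_1:=\eta+\sup|f| .$$
They join the constant $f_{-\eta}=\eta$, for which $F\le0$, to $f_{\sigma_1}=f$.

The function $\sigma\mapsto F(Pf_\sigma)$ is Lipschitz, because $P$ and $F$ are Lipschitz for the sup norm. For $\sigma'<\sigma$, (2.1) and (P) give
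$$F(Pf_\sigma)-F(Pf_{\sigma'})\le\int(Pf_{\sigma'}-Pf_\sigma)\,\theta_{Pf_\sigma}^n\le\int(f_{\sigma'}-f_\sigma)\,\theta^n_{Pf_\sigma}.$$
Divide by $\sigma-\sigma'$, let $\sigma'\uparrow\sigma$, and integrate in $\sigma$. We obtain
$$F(Pf)\le\int_{-\eta}^{\sigma_1}\!\int_X(1-\chi')\,\theta_{Pf_\sigma}^n\,d\sigma. \tag{4.1}$$
Here and below, $\chi',\chi''$ are evaluated at $f+\sigma$, and $a,a'$ at $-\varphi$.

Put $\Xi=d\varphi\wedge d^c\varphi\ge0$, so that $\Xi\wedge\Xi=0$, and put $\Theta=\theta+\chi'a\,\omega_\varphi$. Then
$$\theta+dd^cf_\sigma=\theta+\chi'a\,dd^c\varphi+(\chi''a^2-\chi'a')\,\Xi\le\Theta+(\chi''a^2+|a'|)\,\Xi .$$
The left side is semipositive on the contact set. Hence (P) gives
$$\theta_{Pf_\sigma}^n\le\Theta^n+n(\chi''a^2+|a'|)\,\Xi\wedge\Theta^{n-1}\quad\text{on }X .$$

Insert this in (4.1) and integrate first in $\sigma$, at a fixed point of $X$. There are three ranges.

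* The range $f+\sigma\le-\eta$ has length $-f$ and contributes $(-f)\theta^n+n(-f)|a'|\,\Xi\wedge\theta^{n-1}$ to this upper bound. In this range, however, $\chi'=\chi''=0$, so $\theta+dd^cf_\sigma=\theta$ and (P) directly gives $\theta^n_{Pf_\sigma}\le\theta^n$. We use this better bound, and the contribution is at most $(-f)\theta^n$.
* The range $f+\sigma\ge\eta$ contributes nothing, since $\chi'=1$ there.
* In the range $|f+\sigma|\le\eta$, the terms without $\chi''$ contribute $O(\eta)$, uniformly on $X$. In the term with $\chi''$ we substitute $y=\chi'$.

Letting $\eta\to0$, we find
$$F(Pf)\le\int_X(-f)\,\theta^n+n\int_X\int_0^1(1-y)\,a^2\,\Xi\wedge(\lambda\omega+ya\,\omega_\varphi)^{n-1}dy .$$

The coefficient of $\Xi\wedge\omega_\varphi^j\wedge\omega^{n-1-j}$ in the last term is
$$\frac{n\binom{n-1}j}{(j+1)(j+2)}\,\lambda^{n-1-j}a^{j+2}=\frac1{n+1}\binom{n+1}{n-1-j}\lambda^{n-1-j}a^{j+2}\le Q(a),$$
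because $\binom{n+1}i\le(n+1)^i$. By Stokes' theorem,
$$\int_XQ(a)\,\Xi\wedge\sum_{j=0}^{n-1}\omega_\varphi^j\wedge\omega^{n-1-j}=\int_XH(-\varphi)\,(\omega_\varphi^n-\omega^n).$$
Therefore
$$F(Pf)\le\int_XH(-\varphi)\,\omega_\varphi^n+\int_X(\lambda^nG-H)(-\varphi)\,\omega^n .$$
Finally, $Q(a)\ge\lambda^na$ when $a\ge a_1$. So $\lambda^na-Q(a)\le\lambda^na_1$ for all $a\ge0$, and hence $(\lambda^nG-H)(t)\le\lambda^na_1|t|$. ∎

## 5. Proof of Theorem 3

Let $\varphi\in\mathcal E$ be normalized and let $s>0$. Take $0\le a\in C_c^\infty((0,s))$, and define $G,H$ as in §4. Choose smooth $\omega$-psh functions $\varphi_j$ decreasing to $\varphi$.

The envelope $P(-G(-\varphi_j))$ is nonpositive, and it is at most $-G(s)$ on $\{\varphi_j\le-s\}$. Corollary 3.2 and Proposition 4.1 give
$$|\{\varphi_j<-s\}|\le C\exp\Big(-2(n+1)\Big[G(s)-\int H(-\varphi_j)\,\omega_{\varphi_j}^n-\lambda^na_1\int|\varphi_j|\,\omega^n\Big]\Big).$$

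For $u\in\mathcal E$, the integral $\int H(-u)\,\omega_u^n$ does not change when $u$ is replaced by $\max(u,-s)$. Indeed, the two Monge–Ampère measures have mass $1$ and agree on $\{u>-s\}$, and $H$ is constant on $[s,\infty)$. The Bedford–Taylor convergence theorem for uniformly bounded sequences, with quasi-continuous weights [GZ, Theorem 4.26], therefore gives
$$\int H(-\varphi_j)\,\omega^n_{\varphi_j}\longrightarrow\int H(-\varphi)\,d\mu=\int_0^sQ(a(t))M(t)\,dt .$$

Moreover $\int|\varphi_j|\,\omega^n\to\int|\varphi|\,\omega^n$, and this limit is bounded uniformly over normalized potentials. The sets $\{\varphi_j<-s\}$ increase to $\{\varphi<-s\}$. Hence
$$|\{\varphi<-s\}|\le C\exp\Big(-2(n+1)\int_0^s\big[a(t)-Q(a(t))M(t)\big]dt\Big), \tag{5.1}$$
with $C$ independent of $a$, $s$ and $\varphi$. By bounded almost-everywhere approximation, (5.1) holds for every bounded measurable $a\ge0$.

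Set $\varepsilon=a_1^{-n}$ and $\Gamma=a_1^{n(n-1)}$. For $\ell\ge a_1$ choose $a=\min(\widetilde M^{-1/n},\ell)$. We check that $Q(a)M\le a/(n+1)$.

* If $t<s_\varphi$, then $a=a_1^{1-n}\le a_1$. So $Q(a)=a/(n+1)$, and $M\le1$.
* If $t\ge s_\varphi$, then $M\le\varepsilon$. So $a\ge a_1$ and $a^nM\le1$.

Thus the right side of (5.1) is at most $C\exp(-2n\int_0^sa\,dt)$. Let $\ell\to\infty$. ∎

We record two facts for later use. First, $M>\varepsilon$ on $[0,s_\varphi)$, so
$$\varepsilon s_\varphi^r\le E_r(\varphi)\qquad(r>0). \tag{5.2}$$

Second, let $W\ge0$ be bounded and nonincreasing, and put $\rho(s)=\int_0^sW^{-1/n}dt$. Suppose that a measurable $g\ge0$ satisfies
$$|\{g>s\}|\le C_0e^{-2n\rho(s)}\qquad(s\ge0). \tag{5.3}$$
Then
$$|\{\rho(g)>y\}|\le C_0e^{-2ny}\qquad(y\ge0). \tag{5.4}$$
Indeed, $\rho$ is nondecreasing and left-continuous, so $\{\rho>y\}$ is an open half-line $(s_y,\infty)$. Let $s\downarrow s_y$ in (5.3).

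By Theorem 3, this applies to $g=|\varphi|$ and $W=\widetilde M$.

## 6. The entropy inequalities

Put
$$Y=2n\int_0^{|\varphi|}\widetilde M(t)^{-1/n}dt .$$
By (5.4), $|\{Y>y\}|\le Ce^{-y}$. Summing over the sets $\{j\le Y<j+1\}$ gives
$$\int_Xe^{Y/2}\,\omega^n\le C,\qquad\int_X\frac{e^Y}{(1+Y)^2}\,\omega^n\le C. \tag{6.1}$$

### Proof of Theorem 1(a)

By Fubini's theorem,
$$\int Y\,d\mu=2n\int_{\{M>0\}}\widetilde M^{-1/n}M\,dt\ge2n\Big(\varepsilon\Gamma^{-1/n}s_\varphi+\int_{s_\varphi}^\infty M^{1-1/n}dt\Big).$$
Since $M\le1$, it follows that
$$L(\varphi)\le C\int Y\,d\mu,\qquad2nL(\varphi)\le\int Y\,d\mu+2ns_\varphi. \tag{6.2}$$

Jensen's inequality gives $\int g\,d\mu\le\operatorname{Ent}(\mu)+\log\int e^g\omega^n$ for every measurable $g$ bounded below. Taking $g=Y/2$ and using (6.1), we get $\int Y\,d\mu\le2\operatorname{Ent}(\mu)+C$. With (6.2), this proves the first inequality.

Now that $\int Y\,d\mu$ is known to be finite, take $g=Y-2\log(1+Y)$. This gives
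$$\int Y\,d\mu\le\operatorname{Ent}(\mu)+C+2\int\log(1+Y)\,d\mu. \tag{6.3}$$

Let $U(x)=\mu(\{|\varphi|\ge|\varphi(x)|\})$. Then $\mu(U\le u)\le u$ for $0\le u\le1$, so $\int\log(1/U)\,d\mu\le1$. For $t<|\varphi(x)|$ we have $\widetilde M(t)\ge M(t)\ge U(x)$. Hence $Y\le2n|\varphi|U^{-1/n}$, and
$$\int\log(1+Y)\,d\mu\le C+\int\log(1+|\varphi|)\,d\mu\le C+\frac1r\log\big(1+E_r(\varphi)\big).$$
Combining this with (6.2), (6.3) and (5.2) proves the second inequality. ∎

### Proof of Theorem 1(d)

Distinguishing whether or not $Y\le4\log(1+f)$, we get
$$Y^\kappa f\le4^\kappa f\log^\kappa(1+f)+Y^\kappa e^{Y/4}.$$
By (6.1), it therefore suffices to bound the left side of (d) by $C\int Y^\kappa d\mu$.

Put $\sigma=1-\kappa/n>0$, $t_k=\inf\{t\ge0:M(t)\le2^{-k}\}$ and $d_k=t_{k+1}-t_k$. Note that $t_0=0$. On $[t_k,t_{k+1})$ we have $\widetilde M\le(\Gamma/\varepsilon)2^{-k}$. So $Y\ge c\,2^{k/n}d_k$ on $\{|\varphi|\ge t_{k+1}\}$, a set of $\mu$-measure at least $2^{-k-1}$.

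Let $Y^*$ be the decreasing rearrangement of $Y$ with respect to $\mu$. Integrating $(Y^*)^\kappa$ over the intervals $(2^{-k-2},2^{-k-1})$ gives
$$\sum_k2^{-k\sigma}d_k^\kappa\le C\int Y^\kappa d\mu .$$

Also $t_{k+1}=\sum_{j\le k}d_j\le C\max_{j\le k}2^{(k-j)\sigma/(2\kappa)}d_j$. Consequently
$$\int_0^\infty t^{\kappa-1}M^\sigma dt\le\frac1\kappa\sum_k2^{-k\sigma}t_{k+1}^\kappa\le C\sum_k\sum_{j\le k}2^{-k\sigma+(k-j)\sigma/2}d_j^\kappa\le C\sum_j2^{-j\sigma}d_j^\kappa .$$
This proves (d). ∎

## 7. The Moser–Trudinger inequalities

The next lemma is a variant of Moser's lemma [Mo]. Its proof follows the level-set method used by Adams [Ad].

**Lemma 7.1.** *Let $g,W,\rho$ be as in (5.3). Suppose that $D=p\int_0^\infty t^{p-1}W\,dt\in(0,\infty)$. Then*
$$\int_X\exp\big(\gamma_{n,p}D^{-1/n}g^{1+p/n}\big)\,\omega^n\le C(n,p,C_0).$$

*Proof.* Put $q=\frac{n+p}{n+1}$, $\beta=\frac n{n+1}$, and
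$$D(s)=p\int_0^st^{p-1}W\,dt,\qquad R(s)=\frac{\gamma_{n,p}}{2n}D^{-1/n}s^{1+p/n}.$$
We consider only those $s$ with $\rho(s)<\infty$. For $s_1<s_2$, Hölder's inequality gives
$$\frac{s_2^q-s_1^q}q=\int_{s_1}^{s_2}(t^{p-1}W)^{1-\beta}(W^{-1/n})^\beta dt\le\Big(\frac{D(s_2)-D(s_1)}p\Big)^{1-\beta}\big(\rho(s_2)-\rho(s_1)\big)^\beta. \tag{7.1}$$

We claim that
$$R(s)\le\rho(s)\,(D(s)/D)^{1/n}\le\rho(s). \tag{7.2}$$
For $p\ge1$ this is (7.1) with $s_1=0$. For $p<1$, let $\overline W$ be the mean of $W$ on $[0,s]$. Both $t^{p-1}$ and $W$ are nonincreasing, so Chebyshev's integral inequality gives $D(s)\ge s^p\,\overline W$. Jensen's inequality gives $\rho(s)\ge s\,\overline W^{-1/n}$. These two bounds imply (7.2).

Fix $\ell\ge1$. Suppose that $s_1<s_2$ both satisfy $\rho-R\le\ell$. Write $\rho_i=\rho(s_i)$ and $d=\rho_2-\rho_1$, and assume $\rho_1>\ell$ and $d\ge2\ell$. By (7.2),
$$1-D(s_1)/D\le n\ell/\rho_1,\qquad R(s_1)\le\rho_1 .$$
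Also $R(s_2)\ge\rho_1+d/2$. Since $R^\beta$ is a constant multiple of $D^{\beta-1}s^q$, (7.1) yields
$$(\rho_1+d/2)^\beta-\rho_1^\beta\le C(\ell/\rho_1)^{1-\beta}d^\beta .$$
The left side is at least $c\,d^\beta\min(1,d/\rho_1)^{1-\beta}$. Hence $\min(\rho_1,d)\le C\ell$.

It follows that the set $\{\rho(s):\rho(s)-R(s)\le\ell\}$ is contained in two intervals of length at most $C\ell$. For integers $j\ge0$ put
$$\ell_j=\inf\{\rho(s)-R(s):j\le\rho(s)<j+1\}\in[0,\infty].$$
We have shown that $\#\{j:\ell_j<\ell\}\le C\ell$ for all $\ell\ge1$. By (5.4),
$$\int_Xe^{2nR(g)}\omega^n\le\sum_j|\{j\le\rho(g)<j+1\}|\,e^{2n(j+1-\ell_j)}\le C\sum_je^{-2n\ell_j}\le C .\qquad∎$$

### Proof of the inequality in Theorem 2(a)

Apply Lemma 7.1 to $g=|\varphi|$ and $W=\widetilde M$. We have $D>0$, since otherwise Theorem 3 would force $\varphi\equiv0$. By (5.2),
$$D\le E_p(\varphi)+\Gamma s_\varphi^p\le E_p(\varphi)+\Gamma\varepsilon^{-p/r}E_r(\varphi)^{p/r}.$$
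So the inequality holds with $K=\Gamma\varepsilon^{-p/r}$. ∎

### Proof of the inequality in Theorem 2(b)

Put $A_n=2^{-n}(n+1)^{-n-1}$. By Theorem 3, condition (5.3) holds for $g=(|\varphi|-s_\varphi)_+$ and $W(t)=M(s_\varphi+t)$. Let $D=\int_{s_\varphi}^\infty M\,dt$.

If $D>0$, Young's inequality gives
$$kg\le2nD^{-1/n}g^{1+1/n}+A_nk^{n+1}D .$$
Lemma 7.1 with $p=1$ then yields
$$\log\int_Xe^{-k\varphi}\omega^n\le ks_\varphi+A_nk^{n+1}\int_{s_\varphi}^\infty M\,dt+C .$$
The same bound holds if $D=0$, since then $g=0$ almost everywhere.

If $A_nk^n\varepsilon\ge1$, then $ks_\varphi\le A_nk^{n+1}\int_0^{s_\varphi}M\,dt$. Since $E_1(\varphi)=\int_0^\infty M\,dt$, the inequality follows. ∎

## 8. Optimality

We first construct radial examples on an arbitrary $(X,\omega)$. Choose a chart containing the closed unit ball, in which $\omega=dd^c\varrho$ with $\varrho$ comparable to $|z|^2$.

Let $\chi$ be smooth, convex and nondecreasing, constant near $0$, and equal to the identity beyond a sufficiently small positive number. Then $g_0=\chi(\varrho)-\varrho$ is supported in $\{|z|<1/2\}$. The form $\omega+dd^cg_0$ is semipositive, and it vanishes on a ball $B_0=\{|z|<e^{-y_0}\}$ with $y_0>1$.

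Let $\tau=-\zeta\log|z|\ge0$, where $0\le\zeta\le1$ is a cutoff supported in the unit ball and equal to $1$ near $\{|z|\le1/2\}$.

Fix a small $m_0\in(0,1)$. For a positive measure $\nu$ on $[y_0+1,\infty)$ of mass at most $m_0$, put
$$\Sigma(y)=\int_0^y\nu((t,\infty))^{1/n}dt,\qquad\varphi_\nu=g_0-\Sigma(\tau)+\text{const}.$$
The constant is chosen so that $\sup\varphi_\nu$ is any prescribed number in $[-1,0]$.

The function $\Sigma$ is concave, and it is linear on $[0,y_0+1]$ with slope at most $m_0^{1/n}$. So $\varphi_\nu$ is $\omega$-psh if $m_0$ is small. Outside $B_0$, its Monge–Ampère measure $\mu$ has density bounded independently of $\nu$. On $B_0$, the measure $\mu$ is rotation invariant, and the usual radial formula gives $\mu(|z|<e^{-y})=\nu((y,\infty))$. There is no mass at the origin, so $\varphi_\nu\in\mathcal E$.

Put $u=\mathbf 1_{B_0}\Sigma(\tau)$. With $C_*$ independent of $\nu$, we have
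$$\big||\varphi_\nu|-u\big|\le C_*,\qquad\mu(u>\Sigma(y))=\nu((y,\infty))\quad(y\ge0). \tag{8.1}$$
If $\nu=h(y)\,dy$ with $h\le1$, the density of $\mu$ on $B_0$ is at most $Ce^{2n\tau}$. In that case
$$\operatorname{Ent}(\mu)\le2n\int y\,d\nu+C. \tag{8.2}$$

### 8.1. Proof of Theorem 1(b)

Take $\nu=m\mathbf 1_{[T,T+1]}\,dy$ with $T=m^{-1/r-1/n}$, and let $m\to0$. Then $u=m^{-1/r}+O(1)$ on a set of $\mu$-measure $m$, and $u=0$ $\mu$-almost everywhere else. By (8.1) and (8.2),
$$E_r(\varphi_\nu)=O(1),\qquad E_{\frac n{n-1}}(\varphi_\nu)^{\frac{n-1}n}=mT+O(1),\qquad\operatorname{Ent}(\mu)\le2n\,mT+O(1).$$
Since $r<\frac n{n-1}$, we have $mT\to\infty$. So no constant larger than $2n$ is possible. ∎

### 8.2. Proof of Theorem 1(c)

Choose a continuous positive nonincreasing function $m_1\le m_0$ such that $\int_0^\infty m_1^{1-1/n}dt<\infty$ and $m_1(t+C_*)\ge m(t)$ for large $t$. Let $\Sigma_1$ be the inverse of $t\mapsto\int_0^tm_1^{-1/n}$. Define a measure $\nu_1$ on $(0,\infty)$ by
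$$\nu_1((y,\infty))=m_1(\Sigma_1(y))=\Sigma_1'(y)^n .$$
Its first moment is $\int_0^\infty m_1^{1-1/n}dt<\infty$.

Let $\nu$ be the convolution of $\nu_1$ with the uniform probability measure on $[y_0+1,y_0+2]$. It has density at most $1$ and finite first moment. By (8.2), $\varphi_\nu$ has finite entropy.

We have $\nu((y,\infty))\ge\nu_1((y,\infty))$, and hence $\Sigma\ge\Sigma_1$. So (8.1) gives $\mu(u>t)\ge m_1(t)$. Therefore $M(t)\ge m_1(t+C_*)\ge m(t)$ for large $t$. ∎

### 8.3. Optimality in Theorem 2

For (a), let $r<p$. Fix a concave nondecreasing function $\Sigma_1$, linear near $0$, with $\Sigma_1(0)=0$ and $\Sigma_1=1$ on $[1,\infty)$. Put
$$I=p\int_0^1\Sigma_1^{p-1}(\Sigma_1')^{n+1}dy .$$
For large $S$ put $T=S^{1+r/n}$. The function $\Sigma(y)=S\,\Sigma_1(y/T)$ comes from an admissible measure $\nu$ of mass $O(S^{-r})$. By (8.1),
$$E_r(\varphi_\nu)=O(1),\qquad E_p(\varphi_\nu)=(I+o(1))S^{p-r}.$$

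On $\{|z|\le e^{-T}\}$ we have $|\varphi_\nu|=S+O(1)$. So the integral in (a), with $\gamma$ in place of $\gamma_{n,p}$, is at least
$$c\exp\big((\gamma I^{-1/n}-2n+o(1))T\big).$$
A uniform bound forces $\gamma\le2nI^{1/n}$.

For $p\le1$, take $\Sigma_1(y)=\min(y,1)$, which gives $I=1$. For $p>1$, put $q=\frac{n+p}{n+1}$ and take $\Sigma_1(y)=\min(\eta^{1/q-1}y,\ y^{1/q},\ 1)$ with $0<\eta<1$. Then $I=\eta+(1-\eta)\,p\,q^{-n-1}$, and we let $\eta\to0$. In both cases $\gamma\le\gamma_{n,p}$.

For (b), increase $k_0$ so that $m=(2(n+1)/k)^n\le m_0$ for $k\ge k_0$. Fix such a $k$, take $\nu=m\delta_T$, and let $T\to\infty$. Then
$$\log\int_Xe^{-k\varphi_\nu}\omega^n\ge km^{1/n}T-2nT-O(1)=2T-O(1).$$
On the other hand $E_1(\varphi_\nu)=m^{1+1/n}T+O(1)$, so $A_nk^{n+1}E_1(\varphi_\nu)=2T+O(1)$. Hence the coefficient cannot be decreased. ∎

### 8.4. The lower-order term in Theorem 2(a)

On $\mathbb P^1\times\mathbb P^1$ take $\omega=b\,\omega_1+(2b)^{-1}\omega_2$, where $\omega_1,\omega_2$ are the Fubini–Study forms of the factors. Put
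$$\varphi=\max\Big(b\log\frac{|z_1|}{\sqrt{1+|z_1|^2}},\,-S\Big).$$
Then $E_p(\varphi)\le S^p$ and $|\{\varphi=-S\}|=e^{-2S/b}$. Letting $S\to\infty$ shows that an inequality with $K=0$ and coefficient $\gamma$ requires $\gamma\le2/b$. Since $b$ is arbitrary, no positive coefficient depending only on $n$ and $p$ works without the lower-order term.

## References

[ACKPZ] P. Åhag, U. Cegrell, S. Kołodziej, H. H. Pham, A. Zeriahi, *Partial pluricomplex energy and integrability exponents of plurisubharmonic functions*, Adv. Math. 222 (2009).

[Ad] D. R. Adams, *A sharp inequality of J. Moser for higher order derivatives*, Ann. of Math. 128 (1988).

[Au] T. Aubin, *Réduction du cas positif de l'équation de Monge–Ampère sur les variétés kählériennes compactes à la démonstration d'une inégalité*, J. Funct. Anal. 57 (1984).

[Be] R. Berman, *From Monge–Ampère equations to envelopes and geodesic rays in the zero temperature limit*, Math. Z. 291 (2019).

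[BB] R. Berman, B. Berndtsson, *Moser–Trudinger type inequalities for complex Monge–Ampère operators and Aubin's "hypothèse fondamentale"*, Ann. Fac. Sci. Toulouse Math. 31 (2022).

[BBo] R. Berman, S. Boucksom, *Growth of balls of holomorphic sections and energy at equilibrium*, Invent. Math. 181 (2010).

[BBGZ] R. Berman, S. Boucksom, V. Guedj, A. Zeriahi, *A variational approach to complex Monge–Ampère equations*, Publ. Math. IHÉS 117 (2013).

[CM] H. Chen, L. Ma, *Radial symmetry for the positive Kähler–Einstein Dirichlet problem on the ball*, arXiv:2611.21007.

[DGL] E. Di Nezza, V. Guedj, C. H. Lu, *Finite entropy vs finite energy*, Comment. Math. Helv. 96 (2021); arXiv:2006.07061.

[DL] E. Di Nezza, C. H. Lu, *Geodesic distance and Monge–Ampère measures on contact sets*, arXiv:2112.09627.

[DT] W. Ding, G. Tian, *The generalized Moser–Trudinger inequality*, in Nonlinear Analysis and Microlocal Analysis, World Scientific, 1992.

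[DTT] E. Di Nezza, S. Trapani, A. Trusiani, *Entropy for Monge–Ampère measures in the prescribed singularities setting*, arXiv:2310.10152.

[DWWZ] J. Deng, J. Wang, X.-J. Wang, B. Zhou, *Moser–Trudinger inequalities and the complex Monge–Ampère mean field equation*, arXiv:2611.22876.

[DZZ] Q.-T. Dang, L. Zhang, B. Zhou, *Uniform estimates for complex Monge–Ampère equations: big cohomology classes*, arXiv:2608.19600.

[Fo] L. Fontana, *Sharp borderline Sobolev inequalities on compact Riemannian manifolds*, Comment. Math. Helv. 68 (1993).

[GP] B. Guo, D. H. Phong, *Uniform entropy and energy bounds for fully non-linear equations*, arXiv:2207.08983.

[GPT] B. Guo, D. H. Phong, F. Tong, *On $L^\infty$ estimates for complex Monge–Ampère equations*, Ann. of Math. 198 (2023).

[GZ] V. Guedj, A. Zeriahi, *Degenerate Complex Monge–Ampère Equations*, EMS Tracts in Mathematics 26, 2017.

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

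[Mo] J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971).

[Ta] G. Talenti, *Elliptic equations and rearrangements*, Ann. Scuola Norm. Sup. Pisa 3 (1976).

[To] V. Tosatti, *Regularity of envelopes in Kähler classes*, Math. Res. Lett. 25 (2018).
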